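\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{inneras}{Assumption}
\newenvironment{myas}[1]{\renewcommand\theinneras{#1}\inneras}{\endinneras}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Distributional Welfare under Affiliation:\\ Sharp Bounds and a $1/e$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A policymaker who cares about how many people gain from a treatment needs the distribution of individual treatment effects, but an experiment reveals only the marginal distributions of the potential outcomes. We derive the sharp bounds on this distribution and its quantiles, for arbitrary marginals, when the potential outcomes are affiliated (totally positive of order two). The admissible joint distributions do not form a convex set. Nevertheless, the bounds are the values of explicit programs in a single convex function of one variable. They imply a universal law: if the quantile treatment effect is at least $t$ on a fraction $r$ of the quantiles, then at least a fraction $r/e$ of individuals have an effect of at least $t$. The constant is optimal. No such constant exists under stochastic increasingness, the leading assumption in the literature, which we show improves the assumption-free bound by at most a logarithmic factor. We obtain the resulting minimax regret policies and extend the sharp bounds to any number of treatments.
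\end{abstract}

\section{Introduction}

A program that raises outcomes on average may still hurt most of its participants. A policymaker (PM) who worries about this wants to know how individual effects $\Delta\equiv Y_1-Y_0$ are distributed. \citet{CH} build a theory of treatment allocation on this concern, measuring welfare by a quantile of the individual treatment effects (QoTE). Because $Y_0$ and $Y_1$ are never observed together, the QoTE can only be bounded, and their policies are only as informative as the bounds.

Two benchmarks are available. With no restriction on dependence one obtains the bounds of \citet{Mak}, which are usually too wide to guide a decision. Under rank invariance, the distribution of $\Delta$ can be read off the curve of quantile treatment effects (QTE), but few researchers believe that nobody changes rank. The natural compromise is to assume that $Y_0$ and $Y_1$ are positively dependent. This raises the question we study: how much does positive dependence reveal about who gains, and does the QTE retain any meaning for individuals once ranks can change?

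The answer depends strongly on the notion of dependence. \citet{FL} and \citet{CH} use stochastic increasingness and compute the bounds numerically. We first show that this assumption stays close to the first benchmark. If the Makarov lower bound on $P[\Delta\ge t]$ is $m$, the sharp lower bound under stochastic increasingness is at most $m^2+2m\log(1/m)$. A treatment can thus improve every quantile of the outcome and still harm almost everyone.

Our main results concern affiliation, the next standard notion in the hierarchy. It holds for Gaussian copulas with non-negative correlation and for common factor models with log-concave noise. Linear programming and optimal transport duality do not apply to it, because mixtures of affiliated distributions need not be affiliated. We solve the identification problem by a direct construction. For all marginals, the sharp lower bound on $P[\Delta\ge t]$ equals the least mass that a \emph{product} measure can put on $\{y_1-y_0\ge t\}$ while dominating the Fr\'echet bound on every upper-left quadrant. The worst case is approached by models in which a monotone transform of $Y_1$ equals a monotone function of the baseline rank plus an exponential error.

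The solution shows that affiliation stays close to the second benchmark. For all marginals and all $t$,
\begin{equation}\label{eq:intro}
P[\Delta\ge t]\ \ge\ \frac1e\,P_{\rm RI}[\Delta\ge t]\qquad\text{and}\qquad P[\Delta\le t]\ \ge\ \frac1e\,P_{\rm RI}[\Delta\le t],
\end{equation}
where $P_{\rm RI}$ is computed under rank invariance. The constant $1/e$ cannot be improved. For instance, if the estimand curve of QTEs is negative on $30\%$ of the quantiles, then at least $11\%$ of individuals are harmed, however small the QTEs are. A refinement of \eqref{eq:intro} can also certify that a majority gains. Under proportional hazards with ratio $\theta\le1$, at least a fraction $e^{-\theta}$ of patients live at least as long with the treatment as without it.

\subsection{Related Literature}

Sharp bounds from the marginals alone are due to \citet{Mak} and \citet{Rus}; see also \citet{WD}. \citet{HSC} brought the distribution of treatment effects into program evaluation, and \citet{FP} applied the Makarov bounds to it. \citet{ZR} treat discontinuous marginals, and \citet{DL} attain these bounds by randomization inference.

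The closest work is \citet{FL}. Under stochastic increasingness they give closed-form bounds conditional on one potential outcome, and they compute the overall bounds by a linear program. \citet{CH} approximate that program with Bernstein copulas. For ordinal outcomes, \citet{LDD} propose using the value under independence as a lower bound. \citet{MR} show that quadrant and regression dependence do not justify this, and they give another condition that does. \citet{DFS} relate stochastic dominance to $P[Y_1\ge Y_0]$ through the mass that a copula puts on one side of the diagonal. To our knowledge, neither the sharp bounds under affiliation nor any inequality of the form \eqref{eq:intro} was known.

Affiliation goes back to \citet{Leh} and \citet{Kar} and was named by \citet{MW}. \citet{DM} treat it without densities, and \citet{FT} study a kernel condition that mirrors our Assumption \ref{as:HR}. The constant in \eqref{eq:intro} is that of \citet{Gru}: a log-concave variable exceeds its mean with probability at least $1/e$. His inequality concerns additive noise, whereas we assume neither additivity nor log-concavity. Three of our tools have precedents. Lemma \ref{lem:env} passes from local to global inequalities as in screening models with single crossing \citep{Mir}. The transform $\vp^\circ$ is a reparametrized version of the polarity transform of \citet{AM}. The coupling in Theorem \ref{thm:SI} is a maxmin shock model \citep{OR}.

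\subsection{Organization of the Paper}

Section \ref{sec:setup} sets out the policy problem. Section \ref{sec:as} states the dependence assumptions and the limits of stochastic increasingness. Section \ref{sec:main} contains the sharp bounds, the $1/e$ law and their implications for policy. Sections \ref{sec:calc} and \ref{sec:num} discuss calculation and give illustrations. Section \ref{sec:gen} covers subgroups and multiple treatments. All proofs are in the Appendix.

\section{Treatment Rules and Tail Probabilities}\label{sec:setup}

Let $Y_0$ and $Y_1$ be real potential outcomes and $X$ be covariates. We take the distributions $F_d$ of $Y_d$ given $X=x$ to be identified, as they are in an experiment. Every assumption and result below is conditional on $X=x$, which we suppress. The marginals are arbitrary and may have atoms. A \emph{coupling} is a joint distribution with these marginals.

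For $\tau\in(0,1)$, the QoTE is $Q_\tau\equiv\inf\{t:P[\Delta\le t]\ge\tau\}$. Let $Q^L_\tau$ and $Q^U_\tau$ be its infimum and supremum over the admissible couplings. With the welfare criterion of \citet{CH} and an unrestricted class of stochastic rules, the minimax regret policy treats if $Q_\tau^L\ge0$, does not treat if $Q^U_\tau\le0$, and otherwise treats with probability $Q^U_\tau/(Q^U_\tau-Q^L_\tau)$; see their Section 4.1 and \citet{Man}. The policy problem therefore reduces to finding these two numbers. They are determined by the sharp lower bounds on $P[\Delta\ge t]$ and $P[\Delta\le t]$. We concentrate on the first, since the second follows by exchanging the treatments.

Write $G_1(y)\equiv P[Y_1<y]$ and, for $u\in(0,1)$,
\[
q(u)\equiv F_1^{-1}(u)-F_0^{-1}(u),\qquad k_t(u)\equiv G_1\big(F_0^{-1}(u)+t\big).
\]
Here $q$ is the QTE. The non-decreasing function $k_t$ is the rank that an individual with baseline rank $u$ must reach under treatment in order to gain $t$. Indeed, if $Y_0=F_0^{-1}(U)$ and $Y_1=F_1^{-1}(V)$, then
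\begin{equation}\label{eq:rank}
V>k_t(U)\ \Longrightarrow\ \Delta\ge t\ \Longrightarrow\ V\ge k_t(U).
\end{equation}
With $|\cdot|$ denoting Lebesgue measure, define
\begin{align*}
m(t)&\equiv\sup_y\{F_0(y)-G_1(y+t)\}, & r(t)&\equiv|\{u:q(u)\ge t\}|,\\
s_0(t)&\equiv\int_0^1\frac{(u-k_t(u))^+}{u}\,du, & s_1(t)&\equiv\int_0^1\frac{\big(F_0(F_1^{-1}(v)-t)-v\big)^+}{1-v}\,dv,
\end{align*}
and $s(t)\equiv\max\{s_0(t),s_1(t)\}$. The Makarov lower bound on $P[\Delta\ge t]$ is $m(t)$, and the value under rank invariance ($U=V$) is $r(t)$. The numbers $s_0(t)$ and $s_1(t)$ are the integrals of the conditional lower bounds of \citet{FL}, given $Y_0$ and given $Y_1$ respectively.

\section{Positive Dependence Assumptions}\label{sec:as}

The strongest of the three nested conditions in Assumption PD of \citet{CH} is the following.

\begin{myas}{SI}[Stochastic Increasingness]\label{as:SI}
For every $y$, $P[Y_1>y|Y_0=\cdot\,]$ and $P[Y_0>y|Y_1=\cdot\,]$ are non-decreasing.
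\end{myas}

\begin{theorem}\label{thm:SI}
Let $\beta_{SI}(t)$ be the infimum of $P[\Delta\ge t]$ over couplings satisfying Assumption \ref{as:SI}. For all marginals, with $m=m(t)$ and $0\log(1/0)=0$,
\[
m\ \le\ \beta_{SI}(t)\ \le\ m^2+2m\log(1/m).
\]
\end{theorem}

The same inequalities then hold under the two weaker conditions of \citet{CH}. The logarithm is needed: if $Y_0$ is uniform on $(0,1)$ and $Y_1$ is uniform on $(a,1+a)$ with $0<a<1$, then $m(0)=a$ and $\beta_{SI}(0)\ge s_0(0)=a+a\log(1/a)$. Thus Assumption \ref{as:SI} is useful when the marginals are well separated, but its guarantee vanishes as they approach each other.

For sets of real numbers, $I<I'$ means that every point of $I$ is below every point of $I'$. Write $P(I\times J)\equiv P[Y_0\in I,Y_1\in J]$.

\begin{myas}{AF}[Affiliation]\label{as:AF}
For all intervals $I<I'$ and $J<J'$,
\[
P(I\times J')\,P(I'\times J)\le P(I\times J)\,P(I'\times J').
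\]
\end{myas}

In words, the odds of a high rather than a low $Y_1$ rise with $Y_0$, whichever two ranges are compared. Assumption \ref{as:AF} holds if there is a TP$_2$ density, that is, $f(y_0,y_1')f(y_0',y_1)\le f(y_0,y_1)f(y_0',y_1')$ for $y_0<y_0'$ and $y_1<y_1'$. It is preserved by non-decreasing transformations of each outcome, and it implies Assumption \ref{as:SI} \citep{Leh,DM}. It covers independence, rank invariance and the Gaussian copula with non-negative correlation. It also covers $Y_d=g_d(\eta+\varepsilon_d)$, where the $g_d$ are non-decreasing, $\eta,\varepsilon_0,\varepsilon_1$ are independent, and the $\varepsilon_d$ have log-concave densities \citep{Kar}.

Our lower bounds use only a one-sided consequence of affiliation. Let $S_I(y)\equiv P[Y_1\ge y|Y_0\in I]$.

\begin{myas}{HR}[Hazard Rate Ordering]\label{as:HR}
For all intervals $I<I'$ of positive $F_0$-probability and all $-\infty\le y\le y'<\infty$, $S_I(y')S_{I'}(y)\le S_I(y)S_{I'}(y')$.
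\end{myas}

For survival times, this says that patients who would live longer untreated have a lower hazard when treated. To derive it from Assumption \ref{as:AF}, take $J=[y,y')\cap\mathbb R$ and $J'=[y',\infty)$ and add $P(I\times J')P(I'\times J')$ to both sides.

\section{Sharp Bounds under Affiliation}\label{sec:main}

Let $\beta(t)$ be the infimum of $P[\Delta\ge t]$ over couplings satisfying Assumption \ref{as:AF}.

\subsection{Characterization of the Bound}

Let $\Phi$ be the class of continuous convex functions $\vp$ on $[0,1]$ with $\vp(0)=0$ and $\vp'(0)>0$, where $\vp'$ is the right derivative. Define
\[
\vp^\circ(v)\equiv\sup_{0<w\le1}\frac{w-v}{\vp(w)},\qquad v\in[0,1].
\]
This function is convex, non-increasing and continuous, with $\vp^\circ(0)=1/\vp'(0)$ and $\vp^\circ(1)=0$.

Each $\vp\in\Phi$ generates a coupling $P_\vp$ as follows. Let $U$ and $W$ be independent and uniform on $(0,1)$. Let $V$ be the rank of $\vp'(U)/W$ in its own distribution, and put $Y_0=F_0^{-1}(U)$ and $Y_1=F_1^{-1}(V)$. Thus $Y_1$ is a non-decreasing function of $\log\vp'(U)$ plus a standard exponential error. A linear $\vp$ gives independence.

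\begin{lemma}\label{lem:coup}
$P_\vp$ satisfies Assumption \ref{as:AF}, and $P_\vp[\Delta\ge t|U=u]=\min\{1,\vp'(u)\vp^\circ(k_t(u))\}$.
\end{lemma}

The next lemma is the key step. Every admissible coupling is dominated by some $P_\vp$, simultaneously at all baseline levels.

\begin{lemma}\label{lem:env}
Suppose Assumption \ref{as:HR} holds. Let $I_1<\dots<I_n$ be intervals with $F_0$-probabilities $\pi_j>0$ that sum to one, and let $u_j\equiv\pi_1+\dots+\pi_j$. Let $-\infty\le y_1\le\dots\le y_n<\infty$ and $\epsilon\in(0,1)$. Then there is $\vp\in\Phi$, with constant slope $\lambda_j$ on each $(u_{j-1},u_j)$, such that
\[
\lambda_j\,\vp^\circ(G_1(y_j))\le P[Y_1\ge y_j|Y_0\in I_j]+\epsilon,\qquad j=1,\dots,n.
\]
\end{lemma}

\begin{theorem}\label{thm:sharp}
For all marginals and all $t$,
\begin{equation}\label{eq:main}
\beta(t)=\inf_{\vp\in\Phi}P_\vp[\Delta\ge t]=\inf_{\vp\in\Phi}\Psi_t(\vp),\qquad \Psi_t(\vp)\equiv\int_0^1\vp'(u)\,\vp^\circ(k_t(u))\,du.
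\end{equation}
Equivalently, $\beta(t)=\inf\,(\alpha\otimes\gamma)\{(y_0,y_1):y_1-y_0\ge t\}$, where the infimum is over finite Borel measures $\alpha,\gamma$ on $\mathbb R$ such that
\begin{equation}\label{eq:cover}
\alpha(-\infty,y_0]\cdot\gamma[y_1,\infty)\ \ge\ F_0(y_0)-G_1(y_1)\qquad\text{for all }y_0,y_1.
\end{equation}
The same number $\beta(t)$ is the sharp lower bound under the weaker Assumption \ref{as:HR}.
\end{theorem}

The right side of \eqref{eq:cover} is the Fr\'echet lower bound on $P[Y_0\le y_0,Y_1\ge y_1]$. If $\alpha\otimes\gamma$ were replaced by an arbitrary measure on the plane, the program would return the Makarov bound. Affiliation enters only through the requirement that the measure be a product.

\subsection{The $1/e$ Law}

The program \eqref{eq:main} can be bounded in closed form, uniformly over $\vp$.

\begin{theorem}\label{thm:e}
For all marginals and all $t$, with $r=r(t)$ and $s=s(t)$, we have $s\le r$ and
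\begin{equation}\label{eq:e}
\frac re\ \le\ r\exp\Big(\frac sr-1\Big)\ \le\ \beta(t)\ \le\ r,
\end{equation}
where the second expression is zero if $r=0$. It is the best possible lower bound in terms of $r$ and $s$: for every $0\le s\le r\le1$ there are marginals with these values for which it equals $\beta(0)$. If $F_0=F_1$ is continuous, then $\beta(0)=1/e$.
\end{theorem}

Exchanging the treatments gives both inequalities in \eqref{eq:intro}, and letting $t$ vary gives the versions with strict inequalities inside the probabilities. In particular,
\[
\frac{|\{u:q(u)>0\}|}{e}\ \le\ P[Y_1>Y_0]\ \le\ 1-\frac{|\{u:q(u)\le0\}|}{e}.
\]
So the bounds on the share of winners are never more than $1-1/e$ apart. By Theorem \ref{thm:SI}, no bound of this kind holds under Assumption \ref{as:SI}. Moreover, $e^{z-1}>z$ for $z<1$, so \eqref{eq:e} strictly improves on the closed-form bound $s$ whenever $s<r$. It needs only the two numbers $r$ and $s$.

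\subsection{Implications for Minimax Regret Policies}

Let $\tilde\beta(t)$ be the infimum of $P[\Delta\le t]$ under Assumption \ref{as:AF}. It is given by Theorem \ref{thm:sharp} with the marginals exchanged and $t$ replaced by $-t$. Let $q^*(p)$ be the $p$-quantile of $q(U)$ for uniform $U$, so that $q^*$ is the sorted QTE curve.

\begin{corollary}\label{cor:policy}
Under Assumption \ref{as:AF} the following hold.

(i) The sharp bounds on the QoTE are $Q^L_\tau=\inf\{t:\beta(t)\le1-\tau\}$ and $Q^U_\tau=\inf\{t:\tilde\beta(t)\ge\tau\}$.

(ii) If $\tau<1/e$, then $q^*(\tau)\le Q^U_\tau\le q^*(e\tau)$. If $\tau>1-1/e$, then $q^*(1-e(1-\tau))\le Q^L_\tau\le q^*(\tau)$.

(iii) If $\tau<1/e$ and $q<0$ almost everywhere, the minimax regret policy does not treat. For each $\tau>1/e$ there are marginals with $q<0$ everywhere for which it treats with positive probability. If Assumption \ref{as:AF} is replaced by Assumption \ref{as:SI}, such marginals exist for every $\tau\in(0,1)$.
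\end{corollary}

Part (i) determines the minimax regret policy for every $\tau$. \citet{CH} interpret a small $\tau$ as prudence, and part (iii) locates the level of prudence at which the PM is sure to reject a treatment that is worse at every quantile. It is $1/e$ under affiliation, and no level suffices under stochastic increasingness. More generally, a prudent PM rejects the treatment once the QTE is negative on more than a fraction $e\tau$ of the quantiles. For any $\tau$, including the median, she treats if $re^{s/r-1}>1-\tau$ at $t=0$.

\section{Calculating Bounds}\label{sec:calc}

Suppose $Y_0$ takes the values $a_1<\dots<a_n$ with probabilities $\pi_j$, as it does for ordinal outcomes and empirical distributions. Apply Lemma \ref{lem:env} with $I_j=\{a_j\}$ and $y_j=a_j+t$. For piecewise linear $\vp$ the supremum defining $\vp^\circ$ is attained at a knot, so
\[
\beta(t)=\inf_{1=\lambda_1\le\dots\le\lambda_n}\ \sum_{j=1}^n\pi_j\lambda_j\max_{1\le i\le n}\frac{u_i-G_1(a_j+t)}{\pi_1\lambda_1+\dots+\pi_i\lambda_i}.
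\]
This replaces a search over joint probability tables with quadratic constraints by a search over $n-1$ ordered numbers. We do not claim that the reduced program is convex or solvable in polynomial time. Any trial value of $\lambda$ bounds $\beta(t)$ from above and \eqref{eq:e} bounds it from below, so the error of a numerical search can be bracketed.

The bounds on the QoTE are stable under estimation. Suppose $\sup_u|\hat F_d^{-1}(u)-F_d^{-1}(u)|\le\epsilon_d$ for $d=0,1$. The distribution of $(U,V)$ under $P_\vp$ does not involve the marginals, so replacing $F_d$ by $\hat F_d$ moves $\Delta$ by at most $\epsilon_0+\epsilon_1$. By \eqref{eq:main} and Corollary \ref{cor:policy}(i), $Q_\tau^L$ and $Q_\tau^U$ move by at most the same amount.

\section{Numerical Illustrations}\label{sec:num}

Suppose $F_0$ is continuous and $1-F_1=(1-F_0)^\theta$ with hazard ratio $\theta\in(0,1]$. Then $r(0)=1$ and $s_1(0)=1-\theta$. Theorem \ref{thm:e} and the independent coupling give
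\[
e^{-\theta}\le\beta(0)\le1/(1+\theta).
\]
In comparison, $m(0)=(1-\theta)\theta^{\theta/(1-\theta)}$ and $\beta_{SI}(0)=1-\theta$ (Section \ref{app:PH}). Table \ref{tab} lists some values. A majority is guaranteed to do at least as well under treatment when $\theta<\log2\approx0.69$ under affiliation. The corresponding thresholds are $0.5$ under stochastic increasingness and about $0.23$ with no assumption.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Hazard ratio $\theta$ & No assumption & Assumption \ref{as:SI} & Assumption \ref{as:AF}\\
\hline
$1/2$ & $0.250$ & $0.500$ & between $0.606$ and $0.667$\\
$2/3$ & $0.148$ & $0.333$ & between $0.513$ and $0.600$\\
$9/10$ & $0.039$ & $0.100$ & between $0.406$ and $0.527$\\
$1$ & $0$ & $0$ & $1/e\approx0.368$\\
\hline
\end{tabular}
\caption{Sharp Lower Bounds on $P[Y_1\ge Y_0]$ under Proportional Hazards}\label{tab}
\end{table}

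For a location shift, Corollary \ref{cor:policy}(ii) shows that $Q_\tau^U$ equals the shift whenever $\tau<1/e$. Subgroup 4 in the simulations of \citet{CH} has a shift of $2$ and $\tau=0.25$. They report upper bounds of $3.38$ with no assumption and $2.54$ under Assumption \ref{as:SI}. Under affiliation, which their design satisfies, the bound is exactly $2$.

\section{Generalization}\label{sec:gen}

Because Lemma \ref{lem:env} applies at each baseline level, it also handles subgroups defined by $Y_0$, as in Example 2 of \citet{CH}, and several treatments. Following \citet{MW}, call $(Y_0,\dots,Y_K)$ affiliated if $P[A\cap B|L]\ge P[A|L]P[B|L]$ for all increasing sets $A,B$ and all sublattices $L$ of positive probability. We use two facts from that paper. A vector with a density satisfying $f(z\vee z')f(z\wedge z')\ge f(z)f(z')$ is affiliated. Affiliation is preserved when each coordinate is transformed by a non-decreasing function.

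\begin{theorem}\label{thm:multi}
Fix marginals $F_0,\dots,F_K$, an interval $I$ and numbers $t_1,\dots,t_K$. Let $k^d(u)\equiv P[Y_d<F_0^{-1}(u)+t_d]$. The infimum of $P[Y_0\in I,\ Y_d-Y_0\ge t_d\text{ for }d=1,\dots,K]$ over affiliated couplings equals
\begin{equation}\label{eq:multi}
\inf_{\vp_1,\dots,\vp_K\in\Phi}\int_0^11\{F_0^{-1}(u)\in I\}\prod_{d=1}^K\min\{1,\vp_d'(u)\vp_d^\circ(k^d(u))\}\,du.
\end{equation}
If $F_d\le F_0$ for all $d$, then $P[\min_{d\ge1}Y_d\ge Y_0]\ge e^{-K}$ under affiliation. This bound is sharp when the marginals are equal and continuous.
\end{theorem}

Reversing all signs gives a statement about treatment choice. If one of $K+1$ treatments stochastically dominates the others, then it is a best treatment for at least a fraction $e^{-K}$ of individuals.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:SI}}

The lower bound follows from $P[\Delta\ge t]\ge P[Y_0\le y,Y_1\ge y+t]\ge F_0(y)-G_1(y+t)$. The upper bound is trivial if $m=1$, so fix $a\in(m,1)$. Let $T,Z_0,Z_1$ be independent, with $T$ uniform on $(0,1+a)$ and
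\[
P[Z_0>z]=\frac{(1+a)(1-z)}{1+a-z},\qquad P[Z_1\le z]=\frac{(1+a)z}{z+a},\qquad z\in[0,1].
\]
Put $U=\min\{T,Z_0\}$ and $V=\max\{T-a,Z_1\}$. For $u,v\in[0,1]$,
\[
P[U>u,V\le v]=(1+a)\,(v+a-u)^+\,\frac{1-u}{1+a-u}\,\frac{v}{v+a}.
\]
Setting $u=0$ or $v=1$ shows that $U$ and $V$ are uniform. As a function of $v$, the right side is a non-negative multiple of $\big(v-uv/(v+a)\big)^+$, which is convex. As a function of $\bar u=1-u$, it is a non-negative multiple of $\big(\bar u-(1-v)\bar u/(\bar u+a)\big)^+$, which is also convex. Hence $P[U>u|V=\cdot\,]$ is non-decreasing and $P[V\le v|U=\cdot\,]$ is non-increasing. Conditioning on $Y_0=F_0^{-1}(U)$ or $Y_1=F_1^{-1}(V)$ averages over an interval of ranks, so $(Y_0,Y_1)$ satisfies Assumption \ref{as:SI}.

We have $k_t(u)\ge F_0(F_0^{-1}(u))-m\ge u-m$. On the event $\{Z_0\ge T,\ Z_1\le T-a\}$, therefore, $V=U-a<k_t(U)$, and $\Delta<t$ by \eqref{eq:rank}. Since $(1-z)(z-a)=z(1+a-z)-a$, this event has probability
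\[
(1+a)\int_a^1\frac{(1-z)(z-a)}{z(1+a-z)}\,dz=1-a^2-2a\log(1/a).
\]
Let $a\downarrow m$. \qed

\subsection{Proof of Lemma \ref{lem:coup}}

Let $T=W/\vp'(U)$. Since $\vp'$ is non-decreasing, for $z\ge0$,
\[
H(z)\equiv P[T>z]=\int_0^1(1-z\vp'(u))^+du=\max_{0\le w\le1}\{w-z\vp(w)\}.
\]
The distribution of $T$ is continuous, so $V=H(T)$ is uniform. By the last expression for $H$,
\begin{equation}\label{eq:VT}
V>v\iff T<\vp^\circ(v),\qquad v\in[0,1].
\end{equation}
Thus $P[V>v|U=u]=\min\{1,\vp'(u)\vp^\circ(v)\}$. This is continuous in $v$ and equals one at $v=0$, so $V$ has no atoms given $U$. The stated formula follows from \eqref{eq:rank}.

The pair $(U,-T)$ has density $\vp'(u)1\{-1/\vp'(u)<z<0\}$, which is TP$_2$ because $-1/\vp'$ is non-decreasing. Integrating the TP$_2$ inequality gives Assumption \ref{as:AF} for $(U,-T)$. The outcomes are non-decreasing functions of $U$ and $-T$, and preimages of ordered intervals are ordered intervals. So $(Y_0,Y_1)$ satisfies the assumption too. \qed

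\subsection{Proof of Lemma \ref{lem:env}}

Write $S_i\equiv S_{I_i}$, $p_i\equiv S_i(y_i)$ and $v_i\equiv G_1(y_i)$. Assumption \ref{as:HR} with $y=-\infty$ gives $S_1\le\dots\le S_n$. Choose $N\ge1/\epsilon$ such that $N\ge1/p_j$ for every $j$ with $p_j>0$. Set $\lambda_1=1$ and
\[
\frac{\lambda_{l+1}}{\lambda_l}=\begin{cases}S_{l+1}(y_l)/S_l(y_l)&\text{if }p_l>0,\\ N&\text{if }p_l=0.\end{cases}
\]
These ratios are at least one, so the function $\vp$ with $\vp(0)=0$ and slopes $\lambda_j$ belongs to $\Phi$. Fix $j$.

\emph{Case $p_j>0$.} We claim that
\begin{equation}\label{eq:global}
\lambda_i/\lambda_j\ge S_i(y_j)/S_j(y_j)\qquad\text{for all }i.
\end{equation}
Let $i>j$ and $j\le l<i$. Then $S_l(y_j)\ge p_j>0$, and
\[
\lambda_{l+1}/\lambda_l\ge S_{l+1}(y_j)/S_l(y_j).
\]
This follows from Assumption \ref{as:HR} with $y_j\le y_l$ if $p_l>0$, and from $N\ge1/p_j$ if $p_l=0$. Multiplying over $l$ gives \eqref{eq:global}.

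Now let $i<j$. We may assume that $S_i(y_j)>0$. For $i\le l<j$ we then have $p_l\ge S_l(y_j)>0$, and Assumption \ref{as:HR} with $y_l\le y_j$ gives
\[
\lambda_{l+1}/\lambda_l\le S_{l+1}(y_j)/S_l(y_j).
\]
Multiplying over $l$ again gives \eqref{eq:global}.

Let $\sigma(u)=S_i(y_j)$ for $u\in(u_{i-1},u_i)$. Then $\sigma\le1$ and $\int_0^1\sigma=P[Y_1\ge y_j]=1-v_j$, so $\int_0^w\sigma\ge w-v_j$ for all $w$. By \eqref{eq:global},
\[
\vp(w)\ge\frac{\lambda_j}{p_j}\int_0^w\sigma(u)\,du\ge\frac{\lambda_j}{p_j}(w-v_j).
\]
Hence $\lambda_j\vp^\circ(v_j)\le p_j$.

\emph{Case $p_j=0$.} Then $S_i(y_j)=0$ for all $i\le j$, so $v_j\ge u_j$. If $j=n$, then $v_j=1$ and $\vp^\circ(v_j)=0$. Otherwise, for $w>v_j$, we have $\vp(w)\ge\lambda_{j+1}(w-u_j)\ge N\lambda_j(w-v_j)$. Hence $\lambda_j\vp^\circ(v_j)\le1/N\le\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\beta_{HR}(t)$ be the infimum under Assumption \ref{as:HR}. By Lemma \ref{lem:coup},
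\[
\beta_{HR}(t)\le\beta(t)\le\inf_\vp P_\vp[\Delta\ge t]\le\inf_\vp\Psi_t(\vp).
\]
To close the chain, let $P$ satisfy Assumption \ref{as:HR}. For an integer $M\ge1$, partition $\mathbb R$ into $(-\infty,-M)$, $[M,\infty)$ and the intervals $[i/M,(i+1)/M)$ between them. Let $I_1<\dots<I_n$ be the cells of positive $F_0$-probability, put $y_j=\inf I_j+t$, and take $\vp$ from Lemma \ref{lem:env}. For almost every $u\in(u_{j-1},u_j)$ we have $F_0^{-1}(u)\in I_j$, and hence $k_t(u)\ge G_1(y_j)$. Because $\vp^\circ$ is non-increasing,
\[
\Psi_t(\vp)\le\sum_jP[Y_0\in I_j,Y_1\ge y_j]+\epsilon\le P[\Delta\ge t-1/M]+P[|Y_0|\ge M]+\epsilon.
\]
Letting $M\to\infty$ and $\epsilon\to0$ gives $\inf_\vp\Psi_t(\vp)\le P[\Delta\ge t]$. This proves \eqref{eq:main} and the claim about Assumption \ref{as:HR}.

It remains to prove the product formula. Let $B=\{y_1-y_0\ge t\}$. Given $\vp\in\Phi$, define finite measures by $\alpha(-\infty,y]=\vp(F_0(y))$ and $\gamma[y,\infty)=\vp^\circ(G_1(y))$. They satisfy \eqref{eq:cover} by the definition of $\vp^\circ$. The measure $\alpha$ is the image of $\vp'(u)\,du$ under $F_0^{-1}$, so $(\alpha\otimes\gamma)(B)=\Psi_t(\vp)$.

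Conversely, let $\alpha,\gamma$ satisfy \eqref{eq:cover}, and write $b(y)=\gamma[y,\infty)$. Letting $y_0\to\infty$ shows that $\alpha(\mathbb R)b(y)\ge1-G_1(y)$, so $b(y)>0$ whenever $G_1(y)<1$. For $\epsilon>0$ put
\[
\vp(w)=\epsilon w+\sup_{y:\,G_1(y)<1}\frac{(w-G_1(y))^+}{b(y)}.
\]
This function is convex, lower semicontinuous and bounded by $\epsilon+\alpha(\mathbb R)$. It is therefore continuous on $[0,1]$, and $\vp\in\Phi$. By construction $\vp^\circ(G_1(y))\le b(y)$ for all $y$. By \eqref{eq:cover}, $\vp(F_0(y))\le\alpha(-\infty,y]+\epsilon$. Fubini's theorem gives
\[
\Psi_t(\vp)\le\int_0^1\vp'(u)\,b(F_0^{-1}(u)+t)\,du=\int\vp(F_0(y-t))\,\gamma(dy)\le(\alpha\otimes\gamma)(B)+\epsilon\gamma(\mathbb R).
\]
Let $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm:e}}

Write $k=k_t$ and $A=\{u:q(u)\ge t\}$, so that $|A|=r$. By \eqref{eq:rank} with $U=V$, $k(u)<u$ implies $u\in A$, and $u\in A$ implies $k(u)\le u$. The first implication gives $s_0\le r$. The rank invariant coupling satisfies Assumption \ref{as:AF}, so $\beta(t)\le r$. From now on let $r>0$; the case $r=0$ is covered by the same bound $s_0\le r$ and the reflection below.

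\emph{Lower bound.} Fix $\vp\in\Phi$ and $c\ge0$. For $u\in(0,1)$, let $w(u)\ge u$ be the largest $w\le1$ with $\vp(w)\le e^c\vp(u)$. Every $a\in A\cap[u,w(u)]$ satisfies $k(u)\le k(a)\le a$. So the interval $[k(u),w(u)]$ contains the disjoint sets $A\cap[u,w(u)]$ and $[k(u),u)$, either of which may be empty. Therefore
\[
\vp^\circ(k(u))\ge\frac{(w(u)-k(u))^+}{\vp(w(u))}\ge\frac{|A\cap[u,w(u)]|+(u-k(u))^+}{e^c\vp(u)}.
\]
Multiply by $\vp'(u)$ and integrate over $u$. For fixed $a\in(0,1)$, we have $a\in[u,w(u)]$ exactly when $e^{-c}\vp(a)\le\vp(u)\le\vp(a)$. The integral of $\vp'/\vp$ over these $u$ is $c$. By Fubini's theorem, the first term contributes $e^{-c}cr$. Convexity gives $\vp'(u)/\vp(u)\ge1/u$, so the second term contributes at least $e^{-c}s_0$. Hence
\[
\Psi_t(\vp)\ge e^{-c}(cr+s_0).
\]
Taking $c=1-s_0/r$ and using Theorem \ref{thm:sharp} gives $\beta(t)\ge re^{s_0/r-1}$.

The reflection $(Y_0,Y_1)\mapsto(-Y_1,-Y_0)$ preserves Assumption \ref{as:AF}, $\Delta$ and $r$. It turns $s_0$ into $s_1$, by the substitution $v=1-u$. So $s_1\le r$, and the bound also holds with $s_1$. This proves \eqref{eq:e}.

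\emph{Sharpness.} Given $0\le s\le r\le1$, let $Y_1$ be uniform on $(0,1)$. Let $F_0^{-1}(u)$ equal $0$ on $(0,s]$, $u$ on $(s,r]$, and $1$ on $(r,1)$. At $t=0$ we have $k=F_0^{-1}$, $r(0)=r$ and $s_0(0)=s$. It suffices to show that $\beta(0)\le re^{s/r-1}$, since \eqref{eq:e} then forces equality and $s_1(0)\le s$. For $s=r$ this is the bound $\beta(0)\le r$.

Let $0<s<r$. Put $c=1-s/r\in(0,1)$ and $z_1=\log s+c$. Define a continuous function $g$ on $\mathbb R$ by
\[
g(z)=e^z\quad(z\le z_1),\qquad g'(z)=g(z)-g(z-c)\quad(z>z_1),
\]
solving the linear equation on successive intervals of length $c$. We have $g'(z_1+)=s(e^c-1)>0$. At a first zero of $g'$ we would have $g(z)=g(z-c)$, which is impossible. So $g'>0$ throughout.

For $z\ge z_1$, the quantity $g(z)-\int_{z-c}^zg$ has derivative zero and equals its value $s$ at $z_1$. Since $g$ is increasing, $(1-c)g(z)\le s$, that is, $g\le r$. Passing to the limit in the same identity gives $g(\infty)=r$.

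The function $e^{-z}g'(z)$ is non-increasing. It equals $1$ for $z<z_1$, drops to $1-e^{-c}$ at $z_1$, and afterwards has derivative $-e^{-z}g'(z-c)$ almost everywhere. Fix $Z>\log s$. Define $\vp(g(z))=e^z$ for $z\le Z+c$, put $\vp(0)=0$, and continue $\vp$ along its tangent on $[g(Z+c),1]$. Then $\vp'(g(z))=e^z/g'(z)$ is non-decreasing, so $\vp\in\Phi$.

Let $u=g(z)$ with $\log s<z\le Z$, so that $k(u)=u$. The tangent to $\vp$ at $w=g(z+c)$ vanishes at $w-g'(z+c)=u$. By convexity,
\[
\vp^\circ(u)\le1/\vp'(w)=e^{-z-c}\{g(z+c)-g(z)\}.
\]
Also $\vp'(u)\,du=e^z\,dz$. Apply Lemma \ref{lem:coup}, bounding the conditional probability by one on $(0,s]$ and on $(g(Z),r]$. It is zero on $(r,1)$, where $k=1$. We obtain
\begin{align*}
P_\vp[\Delta\ge0]&\le s+e^{-c}\int_{\log s}^Z\{g(z+c)-g(z)\}\,dz+r-g(Z)\\
&\le s+e^{-c}\{cr-s(e^c-1)\}+r-g(Z)=re^{-c}+r-g(Z).
\end{align*}
Letting $Z\to\infty$ gives $\beta(0)\le re^{s/r-1}$.

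Finally, lowering $s$ to zero raises $k$ pointwise, which lowers $\beta(0)$ by \eqref{eq:main}. So for $s=0$ we have $\beta(0)\le\inf_{0<s'<r}re^{s'/r-1}=r/e$. Equal continuous marginals have $k_0(u)=u$, as in the example with $s=0$ and $r=1$. They therefore have $\beta(0)=1/e$. \qed

\subsection{Proof of Corollary \ref{cor:policy}}

(i) We have $Q^U_\tau\le t$ exactly when every admissible coupling has $P[\Delta\le t]\ge\tau$, that is, when $\tilde\beta(t)\ge\tau$.

If some admissible coupling has $Q_\tau<t$, then $\beta(t)\le1-\tau$. Conversely, suppose $\beta(t)\le1-\tau$, and take admissible $P_n$ with $P_n[\Delta\ge t]\to\beta(t)$. By tightness we may assume that $P_n$ converges weakly to a coupling $P$. Indicators of intervals can be approximated in $L^1(F_0)$ and $L^1(F_1)$ by continuous functions with values in $[0,1]$. The marginals are fixed, so $P_n(I\times J)\to P(I\times J)$ for all intervals, and $P$ satisfies Assumption \ref{as:AF}. Since $\{y_1-y_0>t\}$ is open, $P[\Delta>t]\le\beta(t)\le1-\tau$. Hence $Q^L_\tau\le t$.

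(ii) Rank invariance is admissible and gives $Q_\tau=q^*(\tau)$. If $\tau<1/e$, then \eqref{eq:intro} gives $\tilde\beta(q^*(e\tau))\ge\tau$. If $\tau>1-1/e$ and $t<q^*(1-e(1-\tau))$, then $r(t)>e(1-\tau)$, so $\beta(t)>1-\tau$. Now apply (i).

(iii) If $q<0$ almost everywhere and $\tau<1/e$, then $Q^U_\tau\le q^*(e\tau)<0$. For the other claims, let $Y_0$ be uniform on $(0,1)$ and $Y_1$ be uniform on $(-a,1-a)$. Then $q=-a$, so $Q^L_\tau<0$ under either assumption. It suffices to find an admissible coupling with $P[\Delta\le0]<\tau$, because then $Q_\tau^U>0$.

With the treatments exchanged, $m(0)=a$ and $k_0(u)=(u-a)^+$. Under Assumption \ref{as:SI}, Theorem \ref{thm:SI} supplies the coupling for small $a$. Under Assumption \ref{as:AF} with $\tau>1/e$, Theorems \ref{thm:sharp} and \ref{thm:e} give $\vp$ for which the probability is below $\tau$ at $a=0$. By Lemma \ref{lem:coup} and bounded convergence, it remains below $\tau$ for small $a>0$. \qed

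\subsection{The Value of $\beta_{SI}(0)$ in Section \ref{sec:num}}\label{app:PH}

The bound of \citet{FL} gives $\beta_{SI}(0)\ge s_1(0)=1-\theta$. For the converse, we use a construction of \citet{MO}. After a common monotone transformation, $Y_0$ and $Y_1$ are exponential with rates $1$ and $\theta$. Fix $\theta'\in(0,\theta)$, and let $Z,Z'$ be independent exponentials with rates $\theta'$ and $1-\theta'$. Put $Y_0=\min\{Z,Z'\}$ and $Y_1=\theta'Z/\theta$.

Clearly $Y_0$ is stochastically increasing in $Y_1$. Also, $P[Z>z|Y_0=y]$ equals $(1-\theta')e^{-\theta'(z-y)}$ for $y\le z$ and $1$ for $y>z$, which is non-decreasing in $y$. So Assumption \ref{as:SI} holds. On $\{Z\le Z'\}$, which has probability $\theta'$, we have $Y_1<Y_0$. Let $\theta'\uparrow\theta$. \qed

\subsection{Proof of Theorem \ref{thm:multi}}

Given $\vp_1,\dots,\vp_K$, use the construction of $P_\vp$ with a common $U$ and independent $W_1,\dots,W_K$. The density of $(U,-T_1,\dots,-T_K)$ is a product of TP$_2$ functions of pairs of coordinates, so the resulting coupling is affiliated. By Lemma \ref{lem:coup} and conditional independence, its probability is the integral in \eqref{eq:multi}.

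Conversely, let $P$ be affiliated. Conditioning on $\{Y_0\in I'\cup I'',\,Y_d\in J'\cup J''\}$, for intervals $I'<I''$ and $J'<J''$, shows that each pair $(Y_0,Y_d)$ satisfies Assumption \ref{as:AF}. Use the partition in the proof of Theorem \ref{thm:sharp}, refined so that $I$ is a union of cells. Let $y_{jd}=\inf I_j+t_d$ and $p_{jd}=P[Y_d\ge y_{jd}|Y_0\in I_j]$. Apply Lemma \ref{lem:env} to each pair to obtain $\vp_d$. For almost every $u\in(u_{j-1},u_j)$, the product in \eqref{eq:multi} is at most
\[
\prod_d\min\{1,p_{jd}+\epsilon\}\le\prod_dp_{jd}+K\epsilon\le P[Y_d\ge y_{jd}\text{ for all }d\,|\,Y_0\in I_j]+K\epsilon.
\]
The last step applies the definition of affiliation repeatedly, with the sublattice $\{Y_0\in I_j\}$. Summing over the cells in $I$ and letting $M\to\infty$ and $\epsilon\to0$, as before, proves \eqref{eq:multi}.

Now let $I=\mathbb R$, $t_d=0$ and $F_d\le F_0$. Then $k^d(u)\le u$. Convexity gives $\vp(w)\ge\vp'(u)(w-u)$, so $\vp'(u)\vp^\circ(u)\le1$. The integrand in \eqref{eq:multi} is therefore at least $\prod_d\vp_d'(u)\vp_d^\circ(u)$. By \eqref{eq:VT} and the continuity of $\vp^\circ$, we have $\vp^\circ(V)=T=W/\vp'(U)$ almost surely. The function $\log\vp'$ is integrable, because $\vp'$ is integrable and bounded away from zero. Taking expected logarithms gives
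\[
\int_0^1\log\{\vp'(u)\vp^\circ(u)\}\,du=E[\log W]=-1\qquad\text{for every }\vp\in\Phi.
\]
Jensen's inequality yields the bound $e^{-K}$.

For equal continuous marginals, $k^d(u)=u$. Take $\vp_d(w)=e^{\kappa w}-1$ for every $d$. For each $u\in(0,1)$, as $\kappa\to\infty$,
\[
\vp_d'(u)\vp_d^\circ(u)=\sup_{0\le z\le\kappa(1-u)}\frac{z}{e^z-e^{-\kappa u}}\to\frac1e.
\]
By bounded convergence, the integral in \eqref{eq:multi} tends to $e^{-K}$. \qed

\end{document}
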